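\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}
\newcommand{\cc}{\mathcal}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}

\begin{document}

\title{How much coherence does strong shape need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hausdorff space determines a pro-object in the homotopy $n$-category of spaces, its $n$-shape. For $n=1$ this is the usual shape, for $n=2$ it is a 2-pro-object in the sense of Descotte and Dubuc, and for $n=\infty$ it is the strong shape. We prove that the $n$-shape determines the strong shape of the compact Hausdorff spaces of weight at most $\kappa$ if and only if $\kappa<\aleph_n$. The counterexamples are explicit finite-dimensional continua. In particular, 2-pro-objects classify the strong shapes of separable continua if and only if the continuum hypothesis holds. In weight $\aleph_\omega$ there are spaces with the same $n$-shape for every $n$ and different strong shapes. We also find the exact cardinals at which the comparison functor stops being faithful, full and, for $n\geq2$, essentially surjective.
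\end{abstract}

\maketitle

{\bf Introduction.} Shape theory replaces a compact space by an inverse system of polyhedra and remembers the bonding maps up to homotopy. Strong shape theory remembers also the homotopies, of all orders. Descotte and Dubuc \cite{DD} introduced 2-pro-objects with strong shape in view. Applied to the homotopy 2-category of polyhedra, their construction gives a theory between these two. With the homotopy $n$-category in its place we obtain what we call the \emph{$n$-shape}.

For metrizable compact spaces little coherence is needed. Shape and strong shape have the same isomorphism classes \cite{EH}, and a 2-categorical construction gives the whole strong shape category \cite{S}. For general spaces the construction of \cite{S} gives only the strong shape category of height 1 of Lisica and Marde\v si\'c. One is thus led to ask whether two levels of coherence, or any finite number, suffice for all compact Hausdorff spaces. We show that they do not, and we find exactly how many are needed. Let $n\geq1$ and let $\kappa$ be an infinite cardinal. Our main result (Theorem \ref{main}) is the following.

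\begin{enumerate}
\item \emph{On compact Hausdorff spaces of weight $\leq\kappa$, the $n$-shape determines the strong shape if and only if $\kappa<\aleph_n$.}
\item \emph{On these spaces, the functor from strong shape to $n$-shape is full if and only if $\kappa<\aleph_n$, and faithful if and only if $\kappa<\aleph_{n-1}$.}
\item \emph{For $n\geq2$, every pro-object of the homotopy $n$-category of spaces with at most $\kappa$ indices comes from a pro-space if and only if $\kappa<\aleph_{n+1}$.}
\end{enumerate}

These are theorems of ZFC. We also prove that the 2-shape classifies separable continua up to strong shape exactly when the continuum hypothesis holds (Corollary \ref{CH}), and that even all the $n$-shapes together do not determine the strong shape (Theorem \ref{omega}).

Section 1 collects what we need about pro-objects and limits over directed sets. The role of the cardinals $\aleph_n$ is familiar in additive settings, from the theorems of Goblot \cite{G} and Mitchell \cite{Mi} on derived limits, from the work of Osofsky \cite{O}, and from the failure of Adams representability in derived categories \cite{CKN}. The one combinatorial input of our counterexamples is a nonzero cohomology class found by Aoki \cite{A}, on a space considered by Wiegand \cite{W}.

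The results are proved in Section 2. The positive halves follow from a nonabelian form of Goblot's argument. The negative halves are, as far as we know, new. We spread Aoki's class over a closed subset of the product of a profinite set with $S^n$, and show that the $n$-shape of this subset sees only its set of components (Lemma \ref{blind}). We then make the example connected by means of tori. These are rigid enough to recover the class from an arbitrary strong shape equivalence (Theorem \ref{rigid}). Finally, we convert an arrow that cannot be lifted into an object that cannot be lifted, at the cost of one more cardinal (Theorem \ref{nonlift}).

Two limits of the paper should be stated. The example in (3) uses infinite complexes. Also, we do not settle the old question whether a map of metrizable compact spaces that is a shape equivalence is itself a strong shape equivalence (see \cite{CS,EH}).

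\medskip

{\bf Notation.} We use the language of $\infty$-categories \cite{L}. The $\infty$-categories of spaces and of pointed spaces are $\cc S$ and $\cc S_*$. Limits and fibers in them are homotopy limits and homotopy fibers, and $\tau_{\leq j}$ is Postnikov truncation. A space is $(-1)$-connected if it is nonempty, and $j$-connectivity is no condition for $j<-1$. Compact spaces are Hausdorff, and a \emph{continuum} is a connected compact space. The letter $\kappa$ denotes an infinite cardinal. Cohomology of topological spaces is sheaf cohomology.

\section{Preliminaries on pro-objects}

This section contains background material. We give proofs when we need a statement in a particular form.

\subsection{Basic theory}

\begin{para}{\bf Pro-objects.}
Let $\cc C$ be a locally small $\infty$-category. The $\infty$-category $\Pro(\cc C)$ is its free completion under small cofiltered limits \cite[5.3]{L}. Every object is given by an inverse system $X=(X_i)_{i\in I}$ over a directed set, and
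$$\Map(X,Y)=\lim_j\,\colim_i\,\Map(X_i,Y_j).$$
For $K\in\cc C$, the functor $\Map(-,K)$ sends cofiltered limits to colimits. A functor $\cc C\to\cc D$ induces a functor $\Pro(\cc C)\to\Pro(\cc D)$ that preserves cofiltered limits. For a directed subset $J\subset I$ we write $X_J=(X_i)_{i\in J}$.
\end{para}

\begin{definition}
A pro-object $X$ has \emph{size} $\leq\kappa$ if it is equivalent to a system over a directed set of cardinality $\leq\kappa$. It is \emph{$\kappa$-small} if $\Map(-,X)$ sends limits over $\kappa^+$-directed sets to colimits.
\end{definition}

\begin{lemma}\label{size}
A pro-object has size $\leq\kappa$ if and only if it is $\kappa$-small. These objects are closed under limits over directed sets of cardinality $\leq\kappa$. If $X=(X_i)_{i\in I}$ is one of them, then $X\to X_J$ is an equivalence for some directed $J\subset I$ with $|J|\leq\kappa$.
\end{lemma}

\begin{proof}
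In $\cc S$, limits indexed by at most $\kappa$ simplices commute with $\kappa^+$-filtered colimits \cite[5.3.3]{L}. So objects of size $\leq\kappa$ are $\kappa$-small, and $\kappa$-small objects have the stated closure property. It remains to find $J$ when $X$ is $\kappa$-small.

We have $X=\lim X_J$, over the $\kappa^+$-directed set of directed subsets of cardinality $\leq\kappa$. Let $p_J:X\to X_J$ be the projections. For some $J_0$ there is $r:X_{J_0}\to X$ with $rp_{J_0}\simeq id$. For $J\supset J_0$ let $r_J:X_J\to X$ be the induced map. The endomorphisms $p_Jr_J$ and $id$ of $X_J$ agree after precomposition with $p_J$. Since $X_J$ is $\kappa$-small, they agree after precomposition with some $X_{J'}\to X_J$. Repeating this gives $J_0\subset J_1\subset\cdots$. Let $J$ be the union.

For $K\in\cc C$, the map $p_J^*:\Map(X_J,K)\to\Map(X,K)$ has the section $r_J^*$. The composite $r_J^*p_J^*$ is homotopic to the identity after restriction to each $\Map(X_{J_s},K)$, and hence after precomposition with any map from a finite complex. Thus $p_J^*$ is bijective on $\pi_0$ and injective on homotopy groups. It is surjective on them because of the section.
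\end{proof}

\begin{para}{\bf $n$-Pro-objects.}
For $n\geq1$, the homotopy $n$-category $h_n\cc C$ has the same objects as $\cc C$, and mapping spaces $\tau_{\leq n-1}\Map(X,Y)$. It is functorial in $\cc C$ \cite[2.3.4]{L}. We call the objects of $\Pro(h_n\cc C)$ \emph{$n$-pro-objects}, and denote by
$$t_n:\Pro(\cc C)\longrightarrow\Pro(h_n\cc C)$$
the functor induced by $\cc C\to h_n\cc C$. It factors through $t_{n+1}$. Truncation commutes with filtered colimits, so
\begin{equation}\label{formula}
\Map(t_nX,t_nY)=\lim_j\,\tau_{\leq n-1}\Map(X,Y_j).
\end{equation}
Truncation also commutes with finite products. So if $\cc C$ has finite coproducts, then so do both pro-categories, and $t_n$ preserves them.
\end{para}

\begin{para}{\bf Shrinking wedges.}\label{wedge}
Let $(W_d)_{d\in D}$ be objects of a pointed $\infty$-category whose finite coproducts exist. For finite $F\subset D$, the objects $\bigvee_{d\in F}W_d$ form an inverse system, whose bonding maps send the extra summands to zero. We call its limit the \emph{shrinking wedge}. The functor $t_n$ preserves shrinking wedges in $\Pro(\cc S_*)$.
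\end{para}

\subsection{Shapes of compact spaces}

\begin{para}{\bf Strong shape.}
There is a homotopy invariant functor $\Pi$ from compact spaces to $\Pro(\cc S)$, with $\Pi X=(X_i)$ whenever $X$ is the limit of an inverse system of compact polyhedra $X_i$. The strong shape morphisms from $X$ to $Y$ are the elements of $\pi_0\Map(\Pi X,\Pi Y)$; see \cite{M}, \cite[7.1.6]{L} and \cite{Le}. We usually omit $\Pi$ from the notation.

A compact space of weight $\leq\kappa$ is the limit of a system of compact polyhedra with at most $\kappa$ indices \cite[I.5]{MS}. So its strong shape has size $\leq\kappa$. For any pro-space, the cohomology $H^j(X;A)=\pi_0\Map(X,K(A,j))$ depends only on $t_1X$.
\end{para}

\begin{definition}
The \emph{$n$-shape} of a compact space $X$ is $t_nX$. The \emph{$n$-shape morphisms} from $X$ to $Y$ are the elements of $\pi_0\Map(t_nX,t_nY)$.
\end{definition}

\begin{remark}
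The 1-shape is the usual shape. For $n=2$, formula \eqref{formula} is a pseudolimit of pseudocolimits of groupoids. It is the formula \cite[Proposition 2.1.5]{DD} for the hom categories of 2-pro-objects, in the 2-category of complexes, maps and homotopy classes of homotopies.
\end{remark}

\begin{para}{\bf Noncompact sources.}
Let $T$ be a Hausdorff space that is the union of its compact open subsets $C$. For a pro-space $Y$ we put
$$\Map(T,Y)=\lim_C\Map(C,Y).$$
Then $\pi_0\Map(T,K(A,j))=H^j(T;A)$. Indeed, \v Cech and sheaf cochains agree on compact spaces, and derived sections send directed unions of open sets to limits.
\end{para}

\subsection{Further results}

The following is the nonabelian form of Goblot's theorem \cite{G}.

\begin{lemma}\label{goblot}
The limit of a system of $c$-connected spaces over a directed set $I$ of cardinality $\leq\aleph_k$ is $(c-k-1)$-connected.
\end{lemma}

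\begin{proof}
A finite directed set has a maximum, so a limit over it is $c$-connected. Use this as the case $k=-1$ of an induction. Write $I$ as the union of a continuous increasing chain of directed subsets $I_\alpha$, $\alpha<\omega_k$, of cardinality $<\aleph_k$. The limits $L_\alpha$ over $I_\alpha$ are $(c-k)$-connected, so the fibers of $L_{\alpha+1}\to L_\alpha$ are $(c-k-1)$-connected. At a limit ordinal, $L_\alpha=\lim_{\beta<\alpha}L_\beta$. Hence, for $-1\leq j\leq c-k-1$, a map $S^j\to\lim_\alpha L_\alpha$ extends over the disk by transfinite recursion.
\end{proof}

\begin{para}{\bf Planks.}\label{plank}
Let $k\geq0$. For $0\leq i\leq k$, let $B_i$ be a profinite set with base point $\infty$, and let $\varepsilon_i:B_i\setminus\{\infty\}\to\{\pm1\}$ be continuous. Put $\varepsilon_i(\infty)=0$ and
$$B=B_0\times\cdots\times B_k,\qquad \infty=(\infty,\dots,\infty),\qquad U=B\setminus\{\infty\}.$$
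The sets $U_i=\{b:b_i\neq\infty\}$ cover $U$. On their intersection, consider the characteristic function of the set where all $\varepsilon_i(b_i)$ equal $1$. It is a top-dimensional oriented \v Cech cocycle, and it defines a class $e\in H^k(U;\F)$.

We call these data a \emph{$k$-plank} if $B$ has weight $\aleph_k$ and $e$ is not the restriction of a class on $B$. For $k\geq1$ the last condition says that $e\neq0$. The plank is \emph{separable} if, for each $i$ and each sign, some countable subset of $\{\varepsilon_i=\pm1\}$ is dense in $\{\varepsilon_i=\pm1\}\cup\{\infty\}$.
\end{para}

\begin{proposition}\label{aoki}
For every $k$ there is a $k$-plank. If $\aleph_k\leq2^{\aleph_0}$, there is a separable one.
\end{proposition}

\begin{proof}
Let $B_i$ be the one-point compactification of a discrete set of cardinality $\aleph_i$, on which $\varepsilon_i$ takes each value $\aleph_i$ times. For $k=0$ the function $e$ has no limit at $\infty$. For $k\geq1$, the statement $e\neq0$ is Aoki's theorem \cite[Theorem 2.8]{A}.

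For the second part, choose an almost disjoint family $\cc A_i$ of $\aleph_i$ infinite subsets of $\mathbb N$. Let $\Psi_i=\mathbb N\cup\cc A_i$ be the usual space: the points of $\mathbb N$ are isolated, and a basic neighborhood of $a\in\cc A_i$ consists of $a$ and a cofinite subset of $a$. It is locally compact and zero-dimensional, $\mathbb N$ is dense, and $\cc A_i$ is closed and discrete. Let $B_i$ be the one-point compactification of $\Psi_i\times\{\pm1\}$, with $\varepsilon_i$ the projection. It contains the previous $B_i$, and $e$ restricts to the previous class.
\end{proof}

\section{$n$-Pro-objects and strong shape}

We first prove the positive results. The second subsection introduces the test spaces, and the third and fourth construct the counterexamples. The last subsection puts everything together. Throughout, $n\geq1$.

\subsection{Lifting arrows and objects}

\begin{proposition}\label{arrows}
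Let $X,Y\in\Pro(\cc C)$, with $Y$ of size $\leq\aleph_k$. The fibers of
$$\Map(X,Y)\longrightarrow\Map(t_nX,t_nY)$$
are $(n-k-2)$-connected. In particular, this map is surjective on $\pi_0$ if $k<n$, and bijective on $\pi_0$ if $k<n-1$.
\end{proposition}

\begin{proof}
By \eqref{formula}, each fiber is a limit of fibers of the maps $\Map(X,Y_j)\to\tau_{\leq n-1}\Map(X,Y_j)$. These are $(n-1)$-connected, so Lemma \ref{goblot} applies.
\end{proof}

\begin{proposition}\label{objects}
If $k\leq n$, every object of $\Pro(h_n\cc C)$ of size $\leq\aleph_k$ is equivalent to $t_nX$ for some $X$ of size $\leq\aleph_k$.
\end{proposition}

\begin{proof}
We use induction on $k$. Let the object be $Y=(Y_i)_{i\in I}$, and filter $I$ by subsets $I_\alpha$ as in Lemma \ref{goblot}. We lift the continuous inverse system $(Y_{I_\alpha})_{\alpha<\omega_k}$ to a system $(X_\alpha)$ by transfinite recursion. Each $X_\alpha$ will have size $\leq\aleph_{k-1}$, or will lie in $\cc C$ if $k=0$.

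Each $Y_{I_\alpha}$ has a lift of this kind. This is clear for $k=0$, and otherwise it is the induction hypothesis. To extend a diagram from $[0,\alpha]$ to $[0,\alpha+1]$ is to give one object and one arrow. We choose $X_{\alpha+1}$ and lift the arrow by \ref{arrows}, or by \eqref{formula} if $k=0$. At a limit ordinal we take the limit. It has the required size by Lemma \ref{size}, and $t_n$ preserves it. Finally, put $X=\lim X_\alpha$.
\end{proof}

The next proposition is essentially known. Its proof is the argument by which spheres detect equivalences in the homotopy 2-category \cite{AC}; compare also the descriptions of strong shape equivalences in \cite{DN,S}.

\begin{proposition}\label{conservative}
For $n\geq2$, the functor $t_n:\Pro(\cc S)\to\Pro(h_n\cc S)$ reflects equivalences.
\end{proposition}

\begin{proof}
Suppose that $t_nf$ is an equivalence, where $f:X\to Y$. For every space $K$, the map $f^*:\Map(Y,K)\to\Map(X,K)$ is an equivalence on fundamental groupoids. Filtered colimits commute with finite limits, so $\Map(X,K^{S^j})=\Map(X,K)^{S^j}$, and likewise for $Y$. Hence $f^*$ is bijective on free homotopy classes of maps from $S^j$, that is, on the $\pi_1$-orbits in $\pi_j$. It is injective on $\pi_j$ because the orbit of zero is zero. It is surjective on $\pi_j$ because it is surjective on the orbits and on $\pi_1$.
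\end{proof}

\begin{corollary}\label{below}
Compact spaces of weight $<\aleph_n$ with the same $n$-shape have the same strong shape.
\end{corollary}

\begin{proof}
For $n\geq2$, lift an equivalence by \ref{arrows} and apply \ref{conservative}. For $n=1$ this is due to Edwards and Hastings \cite{EH}. Two towers that are isomorphic in $\Pro(h_1\cc S)$ have subtowers that interleave up to homotopy. A tower in $\cc S$ is determined up to equivalence by the homotopy classes of its bonding maps, so both are equivalent to the interleaved tower.
\end{proof}

\subsection{Lemmas to compute with the test spaces}

\begin{definition}
Given a $k$-plank with $k\leq n$, let
$$X^{k,n}=\{(b,y)\in B\times S^n:\ \varepsilon_i(b_i)\,y_i\geq0\ \text{ for }0\leq i\leq k\}.$$
We denote its projections to $B$ and $S^n$ by $\pi$ and $\pr$.
\end{definition}

This is a closed subset of $B\times S^n$, and its fiber over $\infty$ is $S^n$. Let $v_0,\dots,v_n$ be the standard basis of $\mathbb R^{n+1}$. Over any subset of $B$ on which $\varepsilon_i(b_i)$ has the constant value $\pm1$, the formula
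\begin{equation}\label{contraction}
(y,s)\longmapsto\frac{(1-s)y\pm sv_i}{|(1-s)y\pm sv_i|}
\end{equation}
is a fiberwise deformation retraction onto a section. Every compact open $C\subset U$ is a finite disjoint union of clopen subsets of this kind. So $\pi^{-1}C\to C$ is a homotopy equivalence.

The sets $O_i=\{y_i\neq0\}$ cover $S^k$, and their intersections have contractible components. Let $\sigma\in H^k(S^k;\F)$ be the \v Cech class of the characteristic function of the positive orthant. For $k\geq1$ it is the generator, since the values of a coboundary on the orthants have sum zero.

\begin{lemma}\label{class}
Let $T=\pi^{-1}U\subset X^{k,k}$. Then $\pi^*:H^*(U;\F)\to H^*(T;\F)$ is an isomorphism, and $\pi^*e=\pr^*\sigma$.
\end{lemma}

\begin{proof}
Let $T_i\subset T$ be the open set where $\varepsilon_i(b_i)y_i>0$, and let $T'=\bigcup T_i$. The retractions \eqref{contraction} preserve $T'$. By Mayer--Vietoris for the finite cover of $U$ by the sets $\{\varepsilon_i(b_i)=\pm1\}$, both $T\to U$ and $T'\to U$ induce isomorphisms in cohomology. So we may compare the two classes on $T'$. We have $T_i\subset\pi^{-1}U_i\cap\pr^{-1}O_i$. On $\bigcap T_i$ the sign of $y_i$ is $\varepsilon_i(b_i)$, so the two cocycles coincide.
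\end{proof}

\begin{para}{\bf Polyhedral approximations.}\label{approx}
Consider pointed continuous surjections $q:B\to P_+$, where $P$ is a finite set and $+$ is an added base point. Call $q$ \emph{admissible} if, for each $p\in P$, some $\varepsilon_i(b_i)$ is constant and nonzero on $q^{-1}(p)$. The admissible quotients are cofinal among all finite quotients of $B$. From now on $q$ is always admissible.

Let $X^{k,n}_q$ be the image of $X^{k,n}$ in $P_+\times S^n$. Since $X^{k,n}$ is closed, it is the limit of these images. We have
$$X^{k,n}_q=S^n\sqcup\coprod_{p\in P}\Delta_p,$$
where $\Delta_p$ is a subcomplex of the octahedral triangulation of $S^n$. Each $\Delta_p$ is contractible by \eqref{contraction}.

Fix a base point $y_0\in S^n$, and put
$$X'=B\times\{y_0\}\ \cup\ \{\infty\}\times S^n.$$
In the same way, $X'$ is the limit of its images $X'_q=S^n\sqcup P$. Both systems lie in the full subcategory $\cc E\subset\cc S_{S^n/}$ of objects equivalent to $S^n\to S^n\sqcup P$ with $P$ finite.
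\end{para}

\begin{lemma}\label{blind}
For every functor $\Phi:\cc E\to\cc D$, the systems $(\Phi X^{k,n}_q)$ and $(\Phi X'_q)$ are equivalent in $\Pro(h_n\cc D)$.
\end{lemma}

\begin{proof}
The space of maps from $S^n\sqcup P$ to $S^n\sqcup Q$ in $\cc E$ is $(S^n\sqcup Q)^P$. Since $S^n$ is $(n-1)$-connected, its $(n-1)$-truncation is the set $(Q_+)^P$. So $\pi_0$ is an equivalence from $h_n\cc E$ to the category of finite pointed sets. It sends both systems to $(P_+)_q$. Now apply $h_n\Phi$.
\end{proof}

\begin{proposition}\label{unfaithful}
Take an $(n-1)$-plank and let $Y=X^{n-1,n}$. The maps $s_\pm:B\to Y$, $s_\pm(b)=(b,\pm v_n)$, are equal as $n$-shape morphisms and different as strong shape morphisms.
\end{proposition}

\begin{proof}
The space $\Map(B,Y_q)$ is a filtered colimit of finite powers of $Y_q$, and $\tau_{\leq n-1}Y_q=P_+$. By \eqref{formula}, $\pi$ identifies $\Map(t_nB,t_nY)$ with the set of continuous self-maps of $B$. This proves the first assertion.

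Suppose that there is a path from $s_-$ to $s_+$ in $\Map(B,Y)$. Let $T\subset X^{n-1,n-1}$ be as in Lemma \ref{class}. Precomposing with $\pi$ gives a path in $\Map(T,Y)$. The meridians
$$(b,y)\longmapsto\bigl(b,\ (\sqrt{1-s^2}\,y,\ s)\bigr),\qquad -1\leq s\leq1,$$
give a second path with the same ends. Both lie over the point $\pi$ of the discrete space $\Map(T,B)$. The fiber of $\Map(T,Y)$ over this point is contractible, because $Y\to B$ is a homotopy equivalence over each compact open subset of $U$. So the two paths are homotopic.

Compose them with $\pr:Y\to S^n$, and let $\Omega$ be the space of paths in $S^n$ from $-v_n$ to $v_n$. We find that $T\to S^{n-1}\to\Omega$ factors through $B$ up to homotopy. The meridian map $S^{n-1}\to\Omega$ is surjective on $H^{n-1}(-;\F)$. By Lemma \ref{class}, $e$ then extends over $B$, a contradiction.
\end{proof}

\subsection{Continua with the same $n$-shape}

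\begin{para}{\bf Construction.}\label{construction}
Take an $n$-plank and write $X=X^{n,n}$. Put $m=n+2$, and let $L=\mathbb R^m/\Z^m$. The first coordinate $L\to S^1$ gives a class $\xi\in H^1(L;\F)$ and a map $S^n_+\wedge L\to S^n\wedge S^1=S^{n+1}$. Define $\Phi:\cc E\to\cc S_*$ by
$$\Phi(E)=(E_+\wedge L)\ \cup_{S^n_+\wedge L}\ S^{n+1}.$$
On the polyhedra of \ref{approx} the ordinary pushout is a homotopy pushout. So $Z_q=\Phi X_q$ and $Z'_q=\Phi X'_q$ are inverse systems of pointed compact polyhedra. Let
$$Z=\lim_qZ_q,\qquad Z'=\lim_qZ'_q$$
be their topological limits. These are continua of dimension $\leq2n+2$. By Lemma \ref{blind}, \emph{they have the same pointed $n$-shape}.

Both $Z_q$ and $Z'_q$ have the homotopy type of $S^{n+1}\vee\bigvee_{p\in P}L$. Up to homotopy, a bonding map is the identity on $S^{n+1}$, and it sends each torus either identically to a torus or to the base point. Hence
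$$H^m(Z;\Z)=H^m(Z';\Z)=C_c(U),$$
the group of compactly supported continuous functions $U\to\Z$. This group has cardinality $\aleph_n$, and there are $\aleph_n$ indices $q$. So both continua have weight $\aleph_n$.

There are continuous surjections $X\times L\to Z$ and $X'\times L\to Z'$. Suppose that the plank is separable. Then $X'$ is separable. So is $X$: to approximate $(b,y)$, keep $y$ fixed and, where $b_i=\infty$, use points whose sign is that of $y_i$ (either sign if $y_i=0$). Hence $Z$ and $Z'$ are separable.

Since $\pi$ is a homotopy equivalence over each compact open subset of $U$, the map $\pi^{-1}U\times L\to Z$ defines a family of tori
$$\iota\in\Map(U\times L,Z).$$
Let $\nu\in H^{n+1}(Z;\F)$ be the pullback of the generator of $H^{n+1}(S^{n+1};\F)$, where $S^{n+1}$ is the term with $P=\emptyset$. Lemma \ref{class} gives
\begin{equation}\label{pullback}
\iota^*\nu=e\times\xi.
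\end{equation}
The corresponding family $\iota':U\times L\to Z'$ extends over $B\times L$.
\end{para}

\begin{theorem}\label{rigid}
No strong shape morphism $Z'\to Z$ induces an isomorphism on $H^m(-;\Z)$. In particular, $Z$ and $Z'$ have the same $n$-shape and different strong shapes.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is such a morphism, and put $\theta=\varphi\iota'$. The group $G_q=\pi_1Z_q$ is a free product of copies of $\Z^m$ indexed by $P$. Say that a map $L\to Z_q$ has \emph{type $p$} if it induces on $\pi_1$ the inclusion of the $p$-th factor, up to conjugation. Call a family in $\Map(U\times L,Z)$ \emph{standard} if the resulting map $\{b\}\times L\to Z_q$ has type $q(b)$ whenever $q(b)\neq+$. The family $\iota$ is standard. Let $N$ be the pro-space with terms $N_q=\tau_{\leq n+1}Z_q$.

\smallskip

{\bf Claim 1.} \emph{There are a homeomorphism $\psi$ of $U$ and a locally constant map $A:U\to GL_m(\Z)$ such that $\theta h^{-1}$ is standard, where $h(b,l)=(\psi(b),A(b)l)$.}

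\smallskip

{\bf Claim 2.} \emph{In $\Map(U\times L,N)$, every standard family is homotopic to $\iota\circ a_t$ for some $t\in\Map(U,L)$, where $a_t(b,l)=(b,l+t(b))$.}

\smallskip

Both claims are proved below. The class $\nu$ comes from $N$, and $\xi$ is primitive. So the claims and \eqref{pullback} give
$$(\theta h^{-1})^*\nu=e\times\xi+(e\cup t^*\xi)\times1.$$
This class has a nonzero component in $H^n(U)\otimes H^1(L)$. The map $h^*$ preserves the K\"unneth decomposition, as one sees on each clopen set where $A$ is constant. Thus $\theta^*\nu$ also has a nonzero component there. But $\theta^*\nu=\iota'^*\varphi^*\nu$ is restricted from $B\times L$, and $H^n(B;\F)=0$. This is a contradiction.
\end{proof}

\emph{Proof of Claim 1.} Fix $b\in U$, and let $\theta_{b,q}:L\to Z_q$ be the corresponding member of the family. The functional $f\mapsto(\varphi^*f)(b)$ maps $C_c(U)$ onto $\Z$. So for all sufficiently fine $q$, the image of $[L]$ in $H_m(Z_q)=H_m(G_q)=\Z^P$ is a primitive vector.

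By the Kurosh subgroup theorem, an abelian subgroup of $G_q$ is either infinite cyclic or conjugate into a factor. If the image of $\pi_1L$ were infinite cyclic, the image of $[L]$ would be zero. So, up to conjugation, $\pi_1L$ maps to a factor $p$ by a matrix $A(b)$. The image of $[L]$ is then $\det A(b)$ times the $p$-th basis vector, and therefore $\det A(b)=\pm1$.

By the description of the bonding maps, $A(b)$ does not depend on $q$, and the elements $p$ are compatible. They define a point $\psi(b)\in U$. Moreover, $\theta_{b,q}\circ A(b)^{-1}$ has type $q\psi(b)$ whenever $q\psi(b)\neq+$, and
$$(\varphi^*f)(b)=\det A(b)\cdot f(\psi(b)).$$
For fixed $q$ the homotopy class of $\theta_{b,q}$ is locally constant in $b$, so $A$ is locally constant. For compact open $C$, the set $\psi^{-1}C$ is the support of $\varphi^*1_C$. It is compact and open, so $\psi$ is continuous and proper. The map $\psi$ is injective because $\varphi^*$ is surjective, and it has dense image because $\varphi^*$ is injective. Hence it is a homeomorphism. \qed

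\medskip

\emph{Proof of Claim 2.} Let $\Map(L,N_q)_p$ be the space of maps of type $p$. We first show that the map
\begin{equation}\label{translations}
L\longrightarrow\Map(L,N_q)_p,
\end{equation}
given by translations followed by the $p$-th inclusion, is an equivalence.

A factor of $G_q$ is its own centralizer. So the composite of \eqref{translations} with the map to $\Map(L,BG_q)_p$ is an equivalence. The universal cover of $Z_q$ has the homotopy type of a wedge of $(n+1)$-spheres indexed by $G_q$. Hence $N_q\to BG_q$ has fiber $K(\Z G_q,n+1)$, and it has a section. The fiber of $\Map(L,N_q)_p\to\Map(L,BG_q)_p$ is therefore nonempty, with
$$\pi_j=H^{n+1-j}(L;\Z G_q),\qquad j\geq0.$$
The module $\Z G_q$ is free over $\Z[\pi_1L]$. So these groups are sums of copies of $H_c^{n+1-j}(\mathbb R^m)$, which vanishes since $m>n+1$. This proves that \eqref{translations} is an equivalence.

Now let $C\subset U$ be compact open and disjoint from $q^{-1}(+)$. Let $\cc M(C,q)\subset\Map(C\times L,N_q)$ consist of the families whose member at $b$ has type $q(b)$ for all $b\in C$. On each $C\cap q^{-1}(p)$, the family $\iota$ is homotopic to a constant one. By \eqref{translations}, the map $t\mapsto\iota\circ a_t$ is an equivalence $\Map(C,L)\to\cc M(C,q)$. It is natural in $(C,q)$, and the pairs considered are cofinal among all pairs. Taking the limit identifies $\Map(U,L)$ with a union of components of $\Map(U\times L,N)$ that contains all the standard families. \qed

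\subsection{An $n$-pro-object that comes from no pro-space}

In this subsection $n\geq2$. We first construct an arrow that cannot be lifted, whatever lift is chosen for its target. A \emph{point} of a pro-space is a morphism to it from the one-point space $*$.

\begin{para}{\bf Construction.}
Take an $n$-plank, and let $M$ be the group of continuous functions $B\to\Z$. For compact open $C\subset U$, let $A_C\subset M$ consist of the functions that are even on $C$, and let $Q_C=M/A_C$. Then $\Map(C,K(\F,n))=K(Q_C,n)$. So $e$ is represented by a point of $\lim_CK(Q_C,n)$ outside the component of $0$.

For a point $z$ of this limit, let $V^z_C\to G^z_C$ be the fibers over $z_C$ of
$$*\longrightarrow K(Q_C,n)\qquad\text{and}\qquad K(M,n)\longrightarrow K(Q_C,n).$$
They form an arrow $\beta^z:V^z\to G^z$ between pro-spaces of size $\leq\aleph_n$. The systems $V^0=(K(Q_C,n-1))$ and $G^0=(K(A_C,n))$ are pointed, $\beta^0$ is the Bockstein map, and
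$$V^0\longrightarrow G^0\longrightarrow K(M,n)$$
is a fiber sequence. On the other hand, $V^e$ has no point, since a point would be a path from $0$ to $e$.

Each $K(Q_C,n)$ is simply connected. Hence transport along paths from $e_C$ to $0$ gives an isomorphism of arrows $t_1\beta^e\cong t_1\beta^0$.
\end{para}

\begin{lemma}\label{nopoint}
Let $u:V^e\to X$ be a morphism of pro-spaces. Suppose that there is an isomorphism $t_1X\cong t_1G^e$ carrying $t_1u$ to $t_1\beta^e$. Then $X$ has no point.
\end{lemma}

\begin{proof}
Suppose that it has one. The reduced cohomology of $X$ vanishes below degree $n$. So the pointed mapping spaces $\Map_*(X,K(A_C,n))$ are the discrete sets $H^n(X;A_C)$. It follows that the isomorphism $t_1X\cong t_1G^e\cong t_1G^0$ lifts to a morphism $\alpha:X\to G^0$. The composite of $\alpha u$ with $G^0\to K(M,n)$ is null, so $\alpha u$ lifts to some $\gamma:V^e\to V^0$.

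The components of $\gamma$, and those of the given isomorphism $t_1V^e\cong t_1V^0$, are classes in $H^{n-1}(V^e;Q_C)$ with the same Bockstein. The Bockstein is injective here, because
$$H^{n-1}(V^e;M)=\colim_C\Hom(Q_C,M)=0.$$
So $t_1\gamma$ is the given isomorphism, and $\gamma$ induces isomorphisms in cohomology with all constant coefficients. Since $V^e_C\simeq K(Q_C,n-1)$, each map $\Map(V^0,V^e_C)\to\Map(V^e,V^e_C)$ is an equivalence. In the limit, $\Map(V^0,V^e)\simeq\Map(V^e,V^e)$, which is nonempty. As $V^0$ has a point, so does $V^e$, a contradiction.
\end{proof}

\begin{theorem}\label{nonlift}
For $n\geq2$, there is an object of $\Pro(h_n\cc S)$ of size $\leq\aleph_{n+1}$ that is not equivalent to $t_nY$ for any pro-space $Y$.
\end{theorem}

\begin{proof}
Put $V=V^e\sqcup*$ and $\bar G=t_nG^e$. The terms of $G^e$ are $(n-1)$-connected, so $\bar G$ has a point by \eqref{formula}. This point and $t_n\beta^e$ define an arrow $\bar u:t_nV\to\bar G$. Let $D$ be a set of cardinality $\aleph_{n+1}$, and put
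$$\bar Y=\lim_{F\subset D\text{ finite}}\Bigl(\bar G\sqcup\coprod_{d\in F}t_nV\Bigr),$$
where the bonding maps apply $\bar u$ to the extra summands. This is the system \ref{wedge}, formed among the objects over and under $\bar G$. By Lemma \ref{size}, $\bar Y$ has size $\leq\aleph_{n+1}$. Let $\bar r:\bar Y\to\bar G$ be the projection to the term $F=\emptyset$. Let $\chi:\bar Y\to\{0,1\}^D$ be the map whose $d$-th coordinate is the characteristic function of the $d$-th summand.

Suppose that $\bar Y=t_nY$. By \eqref{formula}, $\chi$ lifts uniquely to $Y$. Let $Y_d$ be the fiber of $\chi_d$ over $1$. For $S\subset D$, let $Y^S$ be the fiber of $Y\to\{0,1\}^S$ over $0$. The functor $t_n$ preserves these fibers, since they are summands or cofiltered limits of summands. So $t_nY_d\simeq t_nV$ and $t_nY^D\simeq\bar G$.

The terms of $V$ are $(n-1)$-truncated. By \eqref{formula} and \ref{conservative}, the equivalence $t_nY_d\simeq t_nV$ lifts to an equivalence $Y_d\simeq V$. Put $X=Y^D$. Applying the last assertion of Lemma \ref{size} to $t_nX$, and then \ref{conservative}, we see that $X$ has size $\leq\aleph_n$.

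Now $X$ is the limit of the $Y^S$ with $|S|\leq\aleph_n$, and these subsets form an $\aleph_{n+1}$-directed set. Since $X$ is $\aleph_n$-small, its identity extends to some $r:Y^S\to X$. The maps $t_nr$ and $\bar r$ agree on $t_nX$. Since $\bar G$ is $\aleph_n$-small, we may enlarge $S$ so that they agree on $t_nY^S$.

Choose $d\notin S$. The composite
$$V\simeq Y_d\longrightarrow Y^S\overset{r}{\longrightarrow}X$$
lifts $\bar u$. Its restriction to $V^e$ satisfies the hypothesis of Lemma \ref{nopoint}, while its restriction to $*$ is a point of $X$. This is a contradiction.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{main}
Let $n\geq1$ and let $\kappa$ be an infinite cardinal. Consider the functor from the strong shape category to the $n$-shape category, on compact Hausdorff spaces of weight $\leq\kappa$.
\begin{enumerate}
\item It is injective on isomorphism classes if and only if $\kappa<\aleph_n$.
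\item It is full if and only if $\kappa<\aleph_n$, and faithful if and only if $\kappa<\aleph_{n-1}$.
\end{enumerate}
Moreover, for $n\geq2$:
\begin{enumerate}
\setcounter{enumi}{2}
\item Every object of $\Pro(h_n\cc S)$ of size $\leq\kappa$ comes from a pro-space if and only if $\kappa<\aleph_{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by \ref{below}, \ref{arrows} and \ref{objects}. Theorem \ref{rigid} gives necessity in (1). It also gives necessity for fullness, because a lift of the $n$-shape equivalence $Z'\to Z$ would induce an isomorphism in cohomology. Proposition \ref{unfaithful} gives necessity for faithfulness, and Theorem \ref{nonlift} gives it in (3).
\end{proof}

In particular, $Z$ and $Z'$ have different $(n+1)$-shapes. So the classifications of continua by $n$-shape, for $n=1,2,\dots$, are strictly increasing in fineness.

\begin{corollary}\label{CH}
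The $n$-shape determines the strong shape of separable compact Hausdorff spaces if and only if $2^{\aleph_0}<\aleph_n$. The same holds for separable finite-dimensional continua. For $n=2$, each of these statements is equivalent to the continuum hypothesis.
\end{corollary}

\begin{proof}
A separable regular space has weight $\leq2^{\aleph_0}$, so the condition is sufficient by \ref{below}. If $\aleph_n\leq2^{\aleph_0}$, carry out Construction \ref{construction} with the separable plank of \ref{aoki}, and apply Theorem \ref{rigid}.
\end{proof}

\begin{theorem}\label{omega}
There are compact Hausdorff spaces of weight $\aleph_\omega$ that have the same $n$-shape for every $n$ and different strong shapes. There are none of smaller weight.
\end{theorem}

\begin{proof}
The last assertion follows from \ref{below}. For $k\geq1$, let $Z(k)$ and $Z'(k)$ be the continua of \ref{construction} with $n=k$, and let $U(k)$ be the corresponding space $U$. For $S\subset\mathbb N_{\geq1}$, let $W_S$ be the shrinking wedge of the $Z(k)$ with $k\in S$ and the $Z'(k)$ with $k\notin S$. It is a continuum of weight $\aleph_\omega$. Write $W$ for $W_{\mathbb N_{\geq1}}$.

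For $k\geq n$, the spaces $Z(k)$ and $Z'(k)$ have the same pointed $n$-shape. By \ref{wedge}, $W$ has the $n$-shape of $W_{\{1,\dots,n-1\}}$.

We show that $W$ does not have the strong shape of $W_F$ for any finite $F$. Choose $k\notin F$ and put $m=k+2$. In the integral cohomology of any $W_S$, the products of $m$ classes of degree one span
$$\bigoplus_jC_c(U(j))\otimes\Lambda^m(\Z^{j+2}).$$
The elements of this group that are annihilated by $H^1(W_S)$ form exactly the summand $j=k$. This summand is the group $H^m$ of the $k$-th wedge factor. So an equivalence $W_F\to W$ would make the composite $Z'(k)\to W_F\to W\to Z(k)$ an isomorphism on $H^m$, contrary to Theorem \ref{rigid}.

Take the disjoint union of countably infinitely many copies of each $W_F$ with $F$ finite, and let $R$ be its one-point compactification. Then $R\sqcup W_F$ is homeomorphic to $R$. Hence $R\sqcup W$ and $R$ have the same $n$-shape for every $n$. A strong shape equivalence between them would match the minimal nonzero idempotents of $H^0$, and would restrict to equivalences between the corresponding open components. It would therefore identify $W$ with some $W_F$, which is impossible.
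\end{proof}

\end{document}
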